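\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Dense multiple gaps and completely separable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a completely separable maximal almost disjoint family from $\mathfrak a=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$, and also from $\diamondsuit(\mathfrak b)$, with no assumption from pcf theory. It follows that such a family exists whenever $\mathfrak c\leq\aleph_{\omega_1}$ and $2^{\aleph_0}<2^{\aleph_1}$. We also show in ZFC that $\mathcal P(\omega)/fin$ has dense multiple gaps of every prescribed type, which answers a question of Avil\'es and Todorcevic.
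\end{abstract}

\maketitle

\section{Introduction}

Completely separable almost disjoint families were introduced by Hechler \cite{Hechler} more than fifty years ago, and Erd\H{o}s and Shelah \cite{ErdosShelah} asked soon afterwards whether they exist in ZFC. They provide a way of dividing $\omega^\ast=\beta\omega\setminus\omega$ into many open sets with a common boundary. Avil\'es and Todorcevic \cite{AT} used them in this way to build dense multiple gaps whose subgaps interact in any prescribed manner, and asked whether those gaps exist in ZFC. Early constructions of such families \cite{BDS,BalcarSimon} needed relations between cardinal invariants, like $\mathfrak s=\aleph_1$ or $\mathfrak b=\mathfrak d$. The decisive progress is due to Shelah \cite{Shelah}. His work, completed by Mildenberger, Raghavan and Stepr\=ans \cite{MRS}, settles the case $\mathfrak s\leq\mathfrak a$. It also settles the case $\mathfrak a<\mathfrak s$ under a covering hypothesis from pcf theory, which is automatic when $\mathfrak c<\aleph_\omega$. That hypothesis is there to prevent a small maximal almost disjoint family from appearing by accident during the construction, and it is most demanding when $\mathfrak a=\aleph_1$. In this paper we treat the case $\mathfrak a=\aleph_1$ by a different method, in which a small maximal family is the raw material rather than the obstacle. Out of one such family we build $2^{\aleph_1}$ candidates for a solution, and each subset of $\omega$ can spoil at most one of them. So one candidate works if $2^{\aleph_0}<2^{\aleph_1}$, whatever happens at singular cardinals. We do not solve the problem of Erd\H{o}s and Shelah in ZFC. We do answer the question about dense multiple gaps, for which maximality of the family turns out to be unnecessary.

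\section{Notation}

We work with subsets of $\omega$, and all ideals contain the finite sets. We write $x\subset^\ast y$ when $x\setminus y$ is finite, and $x=^\ast y$ when $x\subset^\ast y\subset^\ast x$. We say that $x$ \emph{meets} $y$ if $x\cap y$ is infinite. Two sets, or two families of sets, are \emph{orthogonal} if no set on one side meets a set on the other. For an ideal $I$ we put $I|_x=\{y\in I: y\subset x\}$. For $t\subset\omega$ we put $t^1=t$ and $t^0=\omega\setminus t$. The clopen subset of $\omega^\ast$ determined by $x$ is $x^\ast$.\\

An almost disjoint family consists of pairwise orthogonal infinite sets. For such a family $\cA$, we denote by $\cA^+$ the collection of all sets that meet infinitely many members of $\cA$. A MAD family is an infinite almost disjoint family such that every infinite set meets one of its members. In that case $\cA^+$ is the complement of the ideal generated by $\cA$.\\

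The cardinals $\mathfrak a$, $\mathfrak b$ and $\mathfrak s$ are the least sizes of a MAD family, an unbounded subset of $(\omega^\omega,\leq^\ast)$ and a splitting family. Recall that $\aleph_1\leq\mathfrak b\leq\mathfrak a$. For transfinite sequences, $\sigma\leq\tau$ means that $\tau$ extends $\sigma$, and $|\sigma|$ is the length of $\sigma$.

\section{Basic Notions and Preliminaries}

We use the topological form of the definitions in \cite{AT}. Let $\{I_i:i\in n\}$ be pairwise orthogonal ideals, and let $U_i=\bigcup\{x^\ast:x\in I_i\}$. The \emph{pattern} of a point $p\in\omega^\ast$ is the set $\{i\in n: p\in\overline{U_i}\}$.

\begin{defn}
The ideals form an \emph{$n$-gap} if some point has pattern $n$. The gap is \emph{dense} if no point has empty pattern. Given a nonempty proper subset $B$ of $n$, the gap is a \emph{$B$-clover} if no point has pattern $B$. It is a \emph{$B$-jigsaw} if the points with pattern $B$ are dense in $\bigcap_{i\in B}\overline{U_i}$.
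\end{defn}

\begin{defn}
A \emph{completely separable family} is a MAD family $\cA$ such that every $x\in\cA^+$ almost contains $\mathfrak c$ many members of $\cA$.
\end{defn}

For cardinals $\kappa>\lambda>\aleph_0$, the principle $P(\kappa,\lambda)$ asserts that there are countably infinite sets $u_\alpha\subset\alpha$, for $\omega\leq\alpha<\kappa$, with the following property: for every bounded $X\subset\kappa$ of order type $\lambda$ there is $\alpha<\sup X$ such that $u_\alpha\cap X$ is infinite. The next theorem collects the results of \cite{Shelah} and \cite{MRS}, as stated in the introduction of \cite{MRS}.

\begin{thm}\label{known}
There exists a completely separable family if either $\mathfrak s\leq\mathfrak a$, or $\mathfrak a<\mathfrak s$ and $P(\mathfrak s,\mathfrak a)$ holds.
\end{thm}

When maximality is not required, no hypothesis is needed. This is due to Simon \cite{Simon96}.

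\begin{thm}\label{simon}
There exists an infinite almost disjoint family $\cA$ such that every $x\in\cA^+$ contains a member of $\cA$.
\end{thm}

In this theorem every $x\in\cA^+$ actually contains $\mathfrak c$ many members. To see this, take distinct $a_n\in\cA$ that meet $x$, and infinite sets $y_n\subset (x\cap a_n)\setminus\bigcup_{m<n}a_m$ with $a_n\setminus y_n$ infinite. Let $E$ range over an almost disjoint family of size $\mathfrak c$. Each set $x_E=\bigcup_{n\in E}y_n$ is in $\cA^+$, so it contains a member of $\cA$, and it contains no $a_n$. Two different sets $x_E$ cannot contain the same member, since their intersection is covered by finitely many $a_n$.\\

We need two more standard facts, from \cite{Mathias} and \cite[Section 0]{Shelah} respectively.

\begin{lem}\label{diagonal}
If $\cA$ is a MAD family and $x_0\supset x_1\supset\cdots$ belong to $\cA^+$, then some $x\in\cA^+$ is almost contained in every $x_n$.
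\end{lem}

Proof: Choose inductively an infinite set $y_k$ that is almost contained in $x_n\setminus\bigcup_{j<k}a_j$ for every $n$, and then $a_k\in\cA$ meeting $y_k$. Put $x=\bigcup_k(y_k\cap x_k)$.$\qed$\\

\begin{lem}\label{truecardinality}
Suppose that $\cA$ is a MAD family and that every $x\in\cA^+$ meets $\mathfrak c$ many members of $\cA$. Then there exists a completely separable family.
\end{lem}

Proof: List $\cA^+$ as $\{x_\gamma:\gamma<\mathfrak c\}$, with each set repeated $\mathfrak c$ times. Choose distinct $a_\gamma\in\cA$ such that $a_\gamma$ meets $x_\gamma$. Split each $a_\gamma$ into two infinite pieces, one of them contained in $x_\gamma$. The resulting family generates the same ideal as $\cA$, so it is completely separable.$\qed$\\

In Section~\ref{gaps} we obtain dense multiple gaps of every type in ZFC. This is a short application of Theorem~\ref{simon}.\\

In Section~\ref{regions} we study almost disjoint families of size $\aleph_1$ that are maximal inside a closed $G_\delta$ subset of $\omega^\ast$. The tools come from Simon's partition theorem \cite{Simon80} and from the work of Balcar and Vojt\'a\v{s} \cite{BV}.\\

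Section~\ref{tree} contains the main construction. Under $\mathfrak a=\aleph_1$, it reduces the existence of a completely separable family to a guessing problem of length $\omega_1$. The guess can be made if $2^{\aleph_0}<2^{\aleph_1}$, or if $\diamondsuit(\mathfrak b)$ holds. Trees of almost disjoint families go back to \cite{BPS}, and the use of perfect subtrees is as in \cite{Shelah}. The tree in \cite{Shelah} has height $\mathfrak s$, which is how pcf theory enters. Ours has height $\omega_1$ however large $\mathfrak s$ is.\\

In Section~\ref{below} we combine this with Theorem~\ref{known} and remove the assumption on $\mathfrak a$ when $\mathfrak s\leq\aleph_{\omega_1}$.\\

We do not know whether $\mathfrak a=\aleph_1$ alone yields a completely separable family. Also, unlike the construction in \cite{Shelah}, ours does not place the family inside a prescribed dense ideal. So it says nothing about the stronger refinement problem discussed in \cite[Questions 21 and 22]{HvM}.

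\section{Dense multiple gaps of every type}\label{gaps}

We give a finite partially ordered set $P$ the topology whose open sets are the upwards closed sets. Open maps from $\omega^\ast$ onto such spaces were studied by Bezhanishvili and Harding \cite{BH} under $\mathfrak a=\mathfrak c$, and later by Dow \cite{Dow}. We make no claim of novelty for the following proposition. Its proof follows the induction in \cite[Section 7]{AT}.

\begin{prop}\label{openmap}
For every finite partially ordered set $P$ with a least element $0$, there exists an open continuous surjection $\phi:\omega^\ast\To P$.
\end{prop}

Proof: We argue by induction on $|P|$, the case $|P|=1$ being trivial. Let $\cA$ be given by Theorem~\ref{simon}. Every $x\in\cA^+$ contains $\mathfrak c$ many members of $\cA$. So a recursion of length $\mathfrak c$ gives a partition $\cA=\bigcup_{q\in P\setminus\{0\}}\cA_q$ such that every $x\in\cA^+$ contains a member of every piece.

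Let $V=\bigcup_{a\in\cA}a^\ast$ and $W=\omega^\ast\setminus\overline V$, and fix a maximal element $m$ of $P$. For $a\in\cA_q$, define $\phi$ on $a^\ast$ to be an open continuous surjection onto $\{q'\in P:q'\geq q\}$, which exists by the inductive hypothesis. Let $\phi$ take the value $m$ on $W$ and the value $0$ on $\overline V\setminus V$.

A proper open subset of $P$ omits $0$. Its preimage is therefore a union of open subsets of the sets $a^\ast$, together possibly with $W$. So $\phi$ is continuous. To see that $\phi$ is open and onto, take $x\subset\omega$. If $x\in\cA^+$, then $x^\ast$ intersects $\overline V\setminus V$ by compactness, and $x$ contains a member of every $\cA_q$. Hence $\phi(x^\ast)=P$. If $x\notin\cA^+$, then $x^\ast$ is the union of finitely many sets $(x\cap a)^\ast$ and a subset of $W$. Hence $\phi(x^\ast)$ is open.$\qed$\\

The next theorem is proved in \cite{AT} under the assumption that a completely separable family exists.

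\begin{thm}\label{densegaps}
Let $n\geq 2$, and let $\mathfrak X$ be a family of nonempty proper subsets of $n$ that contains all singletons. There exists a dense $n$-gap in $\mathcal P(\omega)/fin$ that is a $B$-jigsaw for every $B\in\mathfrak X$ and a $B$-clover for every other nonempty proper subset $B$ of $n$.
\end{thm}

Proof: Order $P=\mathfrak X\cup\{n\}$ by reverse inclusion, and take $\phi$ from Proposition~\ref{openmap}. The singletons are maximal in $P$, so the sets $U_i=\{p:\phi(p)=\{i\}\}$ are open and pairwise disjoint. Let $I_i=\{x:x^\ast\subset U_i\}$. Preimages under an open continuous map commute with closures. Therefore, for $B\in P$,
$$\overline{\{p:\phi(p)=B\}}=\{p:\phi(p)\supset B\}.$$
Applied to singletons, this shows that the pattern of $p$ is $\phi(p)$. So the patterns that occur are exactly the elements of $P$. Thus we have a dense $n$-gap, which is a $B$-clover for $B\notin P$. Applied to $B\in\mathfrak X$, the same equality says that the gap is a $B$-jigsaw.$\qed$\\

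\section{Small partitions of regions}\label{regions}

Throughout this section and the next we assume that $\mathfrak a=\aleph_1$.

\begin{defn}
A \emph{region} is an ideal of the form
$$R(\Phi)=\{x\subset\omega: x\subset^\ast y\text{ for all }y\in\Phi\},$$
where $\Phi$ is a nonempty countable family all of whose finite intersections are infinite.
\end{defn}

\begin{lem}\label{regionfacts}
Let $R=R(\Phi)$ be a region and let $x\subset\omega$.
\begin{enumerate}
\item If $x$ meets every finite intersection of members of $\Phi$, then $R|_x$ contains an infinite set.
\item Countably many members of $R$ are almost contained in a single member of $R$.
\item If $z\in R|_x$ almost contains every member of $R|_x$, then $z=^\ast x\cap\bigcap\Phi_0$ for some finite $\Phi_0\subset\Phi$.
\end{enumerate}
\end{lem}

Proof: Part (1) is the usual diagonalization. For (2), write $\Phi=\{y_n:n<\omega\}$. Given $x_n\in R$, take $\bigcup_n(x_n\cap y_0\cap\cdots\cap y_n)$. If the conclusion of (3) failed, then (1) would apply to $x\setminus z$, contradicting the choice of $z$.$\qed$\\

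\begin{defn}
A \emph{small partition} of a region $R$ is an almost disjoint family $\cH\subset R$ of size $\aleph_1$ such that every infinite member of $R$ meets a member of $\cH$. A subfamily $\mathcal K\subset\cH$ is \emph{ample} if every $x\in R\cap\cH^+$ meets a member of $\mathcal K$.
\end{defn}

If $x\in R\cap\cH^+$, then the infinite sets among $x\cap H$, $H\in\cH$, form a MAD family on $x$. So Lemma~\ref{diagonal} applies to decreasing sequences in $R\cap\cH^+$. The first paragraph of the next proof is Simon's argument from \cite{Simon80}.

\begin{lem}\label{twocolors}
Every region has a small partition that is the union of two disjoint ample subfamilies.
\end{lem}

Proof: We start with the region $\mathcal P(\omega)$. Let $\cA$ be a MAD family of size $\aleph_1$, and choose distinct points $z_a\in 2^\omega$ for $a\in\cA$. We claim that there are $x\in\cA^+$ and $n<\omega$ such that every $y\subset x$ in $\cA^+$ meets both some $a$ with $z_a(n)=0$ and some $a$ with $z_a(n)=1$. Otherwise we find a decreasing sequence of sets $x_n\in\cA^+$ such that $z_a(n)$ is the same for all $a$ meeting $x_n$. Lemma~\ref{diagonal} then gives a set in $\cA^+$ such that all the members $a$ meeting it have the same $z_a$, which is absurd. Fix $x$ and $n$ as in the claim. The infinite sets among $x\cap a$, $a\in\cA$, form a MAD family on $x$, necessarily of size $\aleph_1$. The value of $z_a(n)$ divides it into two ample subfamilies. A bijection from $x$ onto $\omega$ turns it into a small partition $\cH$ of $\mathcal P(\omega)$ of the required kind.

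Now let $R=R(\Phi)$ be any region. If the finite intersections of members of $\Phi$ have a least element $y$ modulo finite sets, then $R=\{x:x\subset^\ast y\}$, and we copy $\cH$ onto $y$. Otherwise we can assume that $\Phi=\{y_n:n<\omega\}$, where $y_0\supset y_1\supset\cdots$, every $y_n\setminus y_{n+1}$ is infinite, and $\bigcap_n y_n=\emptyset$. Then $R$ consists of the sets $x\subset^\ast y_0$ that are orthogonal to every $y_n\setminus y_{n+1}$. Pick distinct $H_n\in\cH$ and a partition $\{c_n:n<\omega\}$ of $\omega$ with $c_n=^\ast H_n$. Let $h:\omega\To y_0$ be a bijection that sends each $c_n$ onto $y_n\setminus y_{n+1}$. The preimages under $h$ of the members of $R$ are exactly the sets orthogonal to all $H_n$. Hence the image of $\cH\setminus\{H_n:n<\omega\}$ is a small partition of $R$, and the two subfamilies remain ample.$\qed$\\

\begin{lem}\label{tests}
Let $\cH=\{H_i:i<\omega_1\}$ be a small partition of a region $R$. There is a family $\{t_\xi:\xi<\omega_1\}$ of subsets of $\omega$ with the following property. For every $x\in R\cap\cH^+$ and every $\gamma<\omega_1$ there is $\xi$ such that
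\begin{enumerate}
\item both $x\cap t_\xi$ and $x\setminus t_\xi$ belong to $\cH^+$, and
\item $t_\xi$ is orthogonal to $H_i$ for all $i<\gamma$.
\end{enumerate}
\end{lem}

Proof: Since $\mathfrak b\leq\mathfrak a=\aleph_1$, there is a $\leq^\ast$-increasing unbounded sequence $\{f_\eta:\eta<\omega_1\}$ of increasing functions in $\omega^\omega$. For $\omega\leq\delta<\omega_1$, fix a bijection $e_\delta:\omega\To\delta$ and put
$$c^\delta_n=H_{e_\delta(n)}\setminus\bigcup_{m<n}H_{e_\delta(m)},\qquad t_{\delta,\eta}=\bigcup_{n<\omega}\{k\in c^\delta_n:k<f_\eta(n)\}.$$
The required family is an enumeration of the sets $t_{\delta,\eta}$. Notice that $t_{\delta,\eta}$ is orthogonal to $H_i$ for $i<\delta$, and that it increases with $\eta$ modulo finite sets.

Given $x$ and $\gamma$, take $\delta\geq\gamma$ such that $x$ meets infinitely many $H_i$ with $i<\delta$. Then $x\setminus t_{\delta,\eta}\in\cH^+$ for every $\eta$. It remains to find $\eta$ with $x\cap t_{\delta,\eta}\in\cH^+$. Suppose there is none. The sets $w_\eta=\{i:H_i\text{ meets }x\cap t_{\delta,\eta}\}$ then form an increasing $\omega_1$-sequence of finite sets, so their union $w$ is finite. Let $y=x\setminus\bigcup_{i\in w}H_i$. Each set $y\cap t_{\delta,\eta}$ belongs to $R$ and meets no member of $\cH$, so it is finite.

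On the other hand, $y$ meets infinitely many $c^\delta_n$. For each $n$, choose $n'\geq n$ and a point $g(n)\in y\cap c^\delta_{n'}$. There is $\eta$ such that $g(n)<f_\eta(n)$ for infinitely many $n$. For those $n$ we have $g(n)<f_\eta(n')$, so $g(n)\in y\cap t_{\delta,\eta}$. The sets $c^\delta_n$ are pairwise disjoint, so $g$ is finite-to-one. Hence $y\cap t_{\delta,\eta}$ is infinite, a contradiction.$\qed$\\

\section{Completely separable families from a small MAD family}\label{tree}

\subsection{The tree of regions}

We define by recursion on their length a collection of countable sequences, called \emph{nodes}. Each node $\sigma$ carries:
\begin{itemize}
\item a region $R_\sigma=R(\Phi_\sigma)$;
\item a small partition $\cH_\sigma=\{H^\sigma_i:i<\omega_1\}$ of $R_\sigma$, enumerated without repetitions, which we are free to choose;
\item a family $\{t^\sigma_\xi:\xi<\omega_1\}$ given by Lemma~\ref{tests} for $\cH_\sigma$.
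\end{itemize}
The empty sequence is a node, with $\Phi_\emptyset=\{\omega\}$. Given a node $\sigma$, an ordinal $i<\omega_1$ and a function $r:i\To 2$, put
$$\Phi_{\sigma^\frown(i,r)}=\Phi_\sigma\cup\{H^\sigma_i\}\cup\{(t^\sigma_\xi)^{r(\xi)}:\xi<i\}.$$
We declare $\sigma^\frown(i,r)$ to be a node if all finite intersections of members of this family are infinite. A sequence $\sigma$ of countable limit length is a node if all its proper initial segments are nodes, and then $\Phi_\sigma=\bigcup_{\tau<\sigma}\Phi_\tau$.

If $\sigma\leq\tau$, then $R_\tau\subset R_\sigma$. Distinct immediate successors of a node have orthogonal regions, and hence so do any two incomparable nodes. We say that $x$ is \emph{compatible} with $\sigma$ if $R_\sigma|_x$ contains an infinite set. Every infinite set has an infinite subset that is split by none of countably many given sets. Therefore:
\begin{itemize}
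\item[$(\star)$] if $x$ meets $H^\sigma_i$, then $x$ is compatible with some node of the form $\sigma^\frown(i,r)$.
\end{itemize}

\begin{defn}
A \emph{strategy} is a function $D$ that assigns to every node $\sigma$ a set $D(\sigma)\subset\omega_1$ such that $\{H^\sigma_i:i\notin D(\sigma)\}$ is ample. A node $\tau$ is \emph{live} for $D$ if $i\notin D(\sigma)$ whenever $\sigma^\frown(i,r)\leq\tau$. We put
$$\cA_D=\{H^\sigma_i:\sigma\text{ is live and }i\in D(\sigma)\}.$$
\end{defn}

Thus, at a live node $\sigma$, the sets with index in $D(\sigma)$ are placed in the family, and the construction continues inside the other members of $\cH_\sigma$.

\begin{thm}\label{main}
For every strategy $D$, the family $\cA_D$ is almost disjoint. If every infinite set meets a member of $\cA_D$, then $\cA_D$ is a MAD family and every set in $\cA_D^+$ meets $\mathfrak c$ many of its members. In that case there exists a completely separable family.
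\end{thm}

Proof: \emph{Claim 1.} Let $\sigma$ and $\tau$ be live nodes with $\tau\not\leq\sigma$, and let $i\in D(\sigma)$. Then $H^\sigma_i$ is orthogonal to $R_\tau$. Proof of the claim: If the nodes are incomparable, their regions are orthogonal. Otherwise $\sigma^\frown(j,r)\leq\tau$ for some $j$ and $r$. Since $\tau$ is live, $j\neq i$, and every member of $R_\tau$ is almost contained in $H^\sigma_j$.\\

Claim 1 shows that the sets $H^\sigma_i$ given by different pairs $(\sigma,i)$, with $\sigma$ live and $i\in D(\sigma)$, are orthogonal. So $\cA_D$ is almost disjoint. From now on we suppose that every infinite set meets a member of $\cA_D$.\\

\emph{Claim 2.} If $\sigma$ is live and $y\in R_\sigma\cap\cH_\sigma^+$, then $y$ meets $\mathfrak c$ many members of $\cA_D$. Proof of the claim: By Lemma~\ref{tests} we can define sets $y_s\in R_\sigma\cap\cH_\sigma^+$ and ordinals $\xi_s$, for $s\in 2^{<\omega}$, such that
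$$y_\emptyset=y\qquad\text{and}\qquad y_{s^\frown k}=y_s\cap(t^\sigma_{\xi_s})^k.$$
Let $\gamma<\omega_1$ be larger than all $\xi_s$, and fix $z\in 2^\omega$. By Lemma~\ref{diagonal} there is $y_z\subset y$ in $\cH_\sigma^+$ that is almost contained in every $y_{z|n}$. Shrinking it by Lemma~\ref{tests}, we can suppose that $y_z$ is orthogonal to $H^\sigma_i$ for all $i<\gamma$. By ampleness, $y_z$ meets some $H^\sigma_i$ with $i\notin D(\sigma)$, and necessarily $i\geq\gamma$. By $(\star)$, $y_z$ is compatible with a node $\tau_z=\sigma^\frown(i,r)$. This node is live, and $r(\xi_{z|n})=z(n)$ for all $n$. So the nodes $\tau_z$, for $z\in 2^\omega$, are distinct immediate successors of $\sigma$. For each $z$, take an infinite subset of $y$ in $R_{\tau_z}$. It meets some $H^\rho_j$ with $\rho$ live and $j\in D(\rho)$, and $\rho\geq\tau_z$ by Claim 1. Different values of $z$ give different nodes $\rho$, hence different members of $\cA_D$.\\

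Claim 2, applied to $\sigma=\emptyset$ and $y=\omega$, shows that $\cA_D$ is infinite. So it is a MAD family. Suppose, towards a contradiction, that some $x\in\cA_D^+$ meets fewer than $\mathfrak c$ of its members.\\

\emph{Claim 3.} For every live node $\sigma$ there is $x_\sigma\in R_\sigma|_x$ that almost contains every member of $R_\sigma|_x$ and is covered by finitely many members of $\cH_\sigma$. Proof of the claim: Suppose that $x$ meets infinitely many members $H$ of $\cH_\sigma$. By Lemma~\ref{regionfacts}(2), some $y\in R_\sigma|_x$ almost contains infinitely many of the corresponding sets $x\cap H$. Then $y\in\cH_\sigma^+$, which contradicts Claim 2 and the choice of $x$. So the set $w=\{i:x\text{ meets }H^\sigma_i\}$ is finite. Put $x_\sigma=x\cap\bigcup_{i\in w}H^\sigma_i$. If $y\in R_\sigma|_x$, then $y\setminus x_\sigma$ belongs to $R_\sigma$ and meets no member of $\cH_\sigma$, so it is finite.\\

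Fix an ultrafilter $\mathfrak U$ that contains $x$ and is disjoint from the ideal generated by $\cA_D$. We construct an increasing sequence of live nodes $\sigma_\alpha$, for $\alpha<\omega_1$, with $|\sigma_\alpha|=\alpha$ and $\Phi_{\sigma_\alpha}\subset\mathfrak U$. We start with the empty node and take unions at limit stages. Suppose that $\sigma=\sigma_\alpha$ is given. By Claim 3 and Lemma~\ref{regionfacts}(3), $x_\sigma\in\mathfrak U$. Hence $H^\sigma_i\in\mathfrak U$ for some $i$. This set is not in $\cA_D$, so $i\notin D(\sigma)$. Choose $r:i\To 2$ such that $(t^\sigma_\xi)^{r(\xi)}\in\mathfrak U$ for all $\xi<i$, and put $\sigma_{\alpha+1}=\sigma^\frown(i,r)$.

Let $\alpha$ be a countable limit ordinal. By Lemma~\ref{regionfacts}(3), we have $x_{\sigma_\alpha}=^\ast x\cap\bigcap\Phi_0$ for a finite $\Phi_0\subset\Phi_{\sigma_\alpha}$. There is $\beta<\alpha$ with $\Phi_0\subset\Phi_{\sigma_\beta}$, and then $x_{\sigma_\beta}\subset^\ast x_{\sigma_\alpha}$. By the pressing down lemma, a single $\beta$ works for uncountably many $\alpha$. The set $x_{\sigma_\beta}$ is infinite, because it is in $\mathfrak U$, and it belongs to $R_{\sigma_\alpha}$ for every $\alpha<\omega_1$. It meets some $H^\rho_j$ with $\rho$ live and $j\in D(\rho)$. By Claim 1, $\rho\geq\sigma_\alpha$ for every $\alpha<\omega_1$. This is impossible, since $\rho$ has countable length.

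So every set in $\cA_D^+$ meets $\mathfrak c$ many members of $\cA_D$. The last assertion of the theorem follows from Lemma~\ref{truecardinality}.$\qed$\\

It remains to find a strategy for which no infinite set is orthogonal to $\cA_D$.

\begin{lem}\label{branch}
For every infinite $x\subset\omega$ there is a sequence $b_x=((i_\alpha,r_\alpha))_{\alpha<\omega_1}$ all of whose proper initial segments are nodes compatible with $x$. If $D$ is any strategy such that $x$ is orthogonal to $\cA_D$, then all these nodes are live for $D$.
\end{lem}

Proof: If $x$ is compatible with $\sigma$, then it meets some $H^\sigma_i$, and $(\star)$ provides the next term. At limit stages, compatibility follows from Lemma~\ref{regionfacts}(1). For the second assertion we use induction on $\alpha$, where limit stages are trivial. If $\sigma=b_x|\alpha$ is live, then $i_\alpha\notin D(\sigma)$, because $x$ meets $H^\sigma_{i_\alpha}$.$\qed$\\

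\subsection{Counting strategies}

The next proof is the counting argument behind the weak diamond of Devlin and Shelah \cite{DS}, in its simplest form.

\begin{thm}\label{wch}
If $\mathfrak a=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$, then there exists a completely separable family.
\end{thm}

Proof: Build the tree using Lemma~\ref{twocolors} at every node. So for every $\sigma$ we have a function $c_\sigma:\omega_1\To 2$ such that $\{H^\sigma_i:c_\sigma(i)=k\}$ is ample for both values of $k$. Each $\varepsilon:\omega_1\To 2$ determines the strategy
$$D_\varepsilon(\sigma)=\{i<\omega_1:c_\sigma(i)=\varepsilon(|\sigma|)\}.$$
For every infinite $x$, fix $b_x=((i_\alpha,r_\alpha))_{\alpha<\omega_1}$ as in Lemma~\ref{branch}, and define $\varepsilon_x:\omega_1\To 2$ by
$$\varepsilon_x(\alpha)=1-c_{b_x|\alpha}(i_\alpha).$$
If $x$ is orthogonal to $\cA_{D_\varepsilon}$, then all proper initial segments of $b_x$ are live for $D_\varepsilon$, which means that $\varepsilon=\varepsilon_x$. There are at most $2^{\aleph_0}$ functions of the form $\varepsilon_x$, so some $\varepsilon$ is different from all of them. Every infinite set meets a member of $\cA_{D_\varepsilon}$, and Theorem~\ref{main} applies.$\qed$\\

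The function $\varepsilon_x$ is computed from $x$, so a negative solution would require more than the equality $2^{\aleph_0}=2^{\aleph_1}$.

\begin{cor}\label{coding}
Suppose that $\mathfrak a=\aleph_1$ and that there is no completely separable family. Then there is $A\subset\omega_1$ such that every subset of $\omega_1$ belongs to $L[A,x]$ for some $x\subset\omega$.
\end{cor}

Proof: Let $A$ code an enumeration of the family $\cH$ from the first paragraph of the proof of Lemma~\ref{twocolors}, its two ample subfamilies, and the functions $f_\eta$ and $e_\delta$ from the proof of Lemma~\ref{tests}. With these parameters the construction needs no further choices. The functions $e_\delta$ provide an enumeration of each $\Phi_\sigma$. In Lemma~\ref{twocolors} we take the first $\omega$ members of $\cH$ as the sets $H_n$, and we use the bijections that are increasing on $\omega$ in the first case and on each $c_n$ in the second. The sets in Lemma~\ref{tests} are given by a formula. In Lemma~\ref{branch} we take the least possible $i$, and then the lexicographically least possible $r$, with respect to $e_i$ when $i$ is infinite.

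All these definitions are absolute between $L[A,x]$ and the universe, so $\varepsilon_x\in L[A,x]$. By the proof of Theorem~\ref{wch}, every $\varepsilon:\omega_1\To 2$ is equal to some $\varepsilon_x$.$\qed$\\

\subsection{Guessing a strategy}

The principle $\diamondsuit(\mathfrak b)$ of Moore, Hru\v{s}\'ak and D\v{z}amonja \cite{MHD} is the following statement. Let $F:2^{<\omega_1}\To\omega^\omega$ be Borel on each $2^\alpha$. Then there is a sequence $(g_\alpha)_{\alpha<\omega_1}$ in $\omega^\omega$ such that, for every $h\in 2^{\omega_1}$, the set $\{\alpha:g_\alpha\not\leq^\ast F(h|\alpha)\}$ is stationary. It is shown in \cite{MHD} that $\diamondsuit(\mathfrak b)$ implies $\mathfrak a=\aleph_1$. Since $\omega\cdot\alpha=\alpha$ on a club of $\omega_1$, the principle applies equally to Borel functions of a subset of $\omega$ together with an $\alpha$-sequence of subsets of $\omega$.

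\begin{thm}\label{diamond}
If $\diamondsuit(\mathfrak b)$ holds, then there exists a completely separable family.
\end{thm}

Proof: For each countable limit ordinal $\alpha$, fix an increasing sequence $(\alpha_n)_{n<\omega}$ cofinal in $\alpha$. Given $x\subset\omega$ and a sequence $\bar K=(K_\beta)_{\beta<\alpha}$ of subsets of $\omega$, let $F(x,\bar K)(n)$ be the least $k\geq n$ in $x\cap K_{\alpha_0}\cap\cdots\cap K_{\alpha_n}$, or $0$ if there is no such $k$. Let $(g_\alpha)_{\alpha<\omega_1}$ be given by $\diamondsuit(\mathfrak b)$ for $F$.

We choose the partitions and the strategy together. Let $\sigma=((i_\beta,r_\beta))_{\beta<\alpha}$ be a node of limit length, and write $K_\beta=H^{\sigma|\beta}_{i_\beta}$. Since $K_\beta\in R_{\sigma|\beta}$ and $K_\beta\in\Phi_\sigma$, the region $R_\sigma$ consists of the sets almost contained in every $K_\beta$. The sequence $(K_\beta)_{\beta<\alpha}$ decreases modulo finite sets, so the set
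$$y_\sigma=\bigcup_{n<\omega}\{k\in K_{\alpha_0}\cap\cdots\cap K_{\alpha_n}:k<g_\alpha(n)\}$$
belongs to $R_\sigma$. Moreover, $K_\beta\setminus K_{\beta+1}$ is infinite for every $\beta<\alpha$, as it almost contains the other members of $\cH_{\sigma|(\beta+1)}$. Hence $R(\Phi_\sigma\cup\{\omega\setminus y_\sigma\})$ is a region. If $y_\sigma$ is infinite, let $\cH_\sigma$ consist of $H^\sigma_0=y_\sigma$ together with a small partition of that region, and put $D(\sigma)=\{0\}$. At all other nodes, take any small partition and put $D(\sigma)=\emptyset$. A cofinite subfamily of a small partition is ample, so $D$ is a strategy.

Suppose that an infinite set $x$ is orthogonal to $\cA_D$. Take $b_x=((i_\beta,r_\beta))_{\beta<\omega_1}$ from Lemma~\ref{branch}, and let $K_\beta=H^{b_x|\beta}_{i_\beta}$. Then $x$ meets every finite intersection of the sets $K_\beta$. There is a limit ordinal $\alpha$ such that
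$$F(x,(K_\beta)_{\beta<\alpha})(n)<g_\alpha(n)\quad\text{for infinitely many }n.$$
So $x$ meets $y_\sigma$, where $\sigma=b_x|\alpha$. But $\sigma$ is live by Lemma~\ref{branch}, so $y_\sigma\in\cA_D$, a contradiction. Hence Theorem~\ref{main} applies.$\qed$\\

\section{The continuum up to $\aleph_{\omega_1}$}\label{below}

We no longer assume that $\mathfrak a=\aleph_1$. Shelah \cite{Shelah} already points out that his covering hypothesis is much harder to violate above $\aleph_1$. We verify the instance that we need.

\begin{lem}\label{covering}
If $\aleph_2\leq\lambda<\kappa\leq\aleph_{\omega_1}$ are cardinals, then $P(\kappa,\lambda)$ holds.
\end{lem}

Proof: \emph{Claim.} If $\aleph_1\leq\mu<\aleph_{\omega_1}$, then there is a family of $\mu$ countable subsets of $\mu$ such that every uncountable subset of $\mu$ has infinite intersection with one of them. Proof of the claim: For $\mu=\aleph_1$, take the countable ordinals. A larger $\mu$ does not have cofinality $\omega_1$, so each of its uncountable subsets has a bounded uncountable subset. By induction, we can take the union of such families for the uncountable ordinals below $\mu$.\\

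Below, exponentiation and products are those of ordinals. A \emph{block} is an uncountable interval $B=[\omega^\zeta\cdot\eta,\ \omega^\zeta\cdot(\eta+1))$ that is bounded in $\kappa$. By the claim, for each block we can fix countable sets $u^B_\beta\subset B$, for $\beta<\omega^\zeta$, such that every uncountable subset of $B$ has infinite intersection with one of them. We attach $u^B_\beta$ to the ordinal $\alpha=\omega^\zeta\cdot(\eta+1)+\beta$. Then $\zeta$ is one of the exponents in the Cantor normal form of $\alpha$, and $\alpha$ and $\zeta$ determine $\eta$ and $\beta$. So only finitely many sets are attached to each $\alpha$. For $\omega\leq\alpha<\kappa$, let $u_\alpha\subset\alpha$ be the union of these sets and $\omega$.

Let $X\subset\kappa$ be bounded and of order type $\lambda$, and let $\delta$ be the supremum of its first $\omega_2$ elements. Write $\delta=\gamma+\omega^\rho$, where $\gamma$ is of the form $\omega^\rho\cdot\eta$. Since $\delta$ has cofinality $\omega_2$, the ordinal $\rho$ is a limit, and the first $\omega_1$ elements of $X\setminus\gamma$ are bounded in $\delta$. So they lie in a block $B=[\gamma,\gamma+\omega^\zeta)$ with $\zeta<\rho$. Some $u^B_\beta$ has infinite intersection with $X$, and it is attached to $\gamma+\omega^\zeta+\beta<\delta\leq\sup X$.$\qed$\\

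\begin{thm}\label{final}
If $\mathfrak s\leq\aleph_{\omega_1}$ and $2^{\aleph_0}<2^{\aleph_1}$, then there exists a completely separable family.
\end{thm}

Proof: If $\mathfrak a=\aleph_1$, use Theorem~\ref{wch}. If $\mathfrak s\leq\mathfrak a$, use Theorem~\ref{known}. In the remaining case $\aleph_2\leq\mathfrak a<\mathfrak s$. Then $P(\mathfrak s,\mathfrak a)$ holds by Lemma~\ref{covering}, and Theorem~\ref{known} applies again.$\qed$\\

\begin{cor}
Suppose that $\mathfrak c\leq\aleph_{\omega_1}$ and that there is no completely separable family. Then $\mathfrak a=\aleph_1$, $2^{\aleph_1}=\mathfrak c<\aleph_{\omega_1}$, and $\diamondsuit(\mathfrak b)$ fails. Moreover, all subsets of $\omega_1$ are coded by subsets of $\omega$ in the sense of Corollary~\ref{coding}.
\end{cor}

Proof: Theorem~\ref{known} and Lemma~\ref{covering} give $\mathfrak a=\aleph_1$. Theorem~\ref{wch} then gives $2^{\aleph_1}=\mathfrak c$, so $\mathfrak c$ has cofinality larger than $\aleph_1$ by K\"onig's theorem, and $\mathfrak c\neq\aleph_{\omega_1}$. The other two assertions are Theorem~\ref{diamond} and Corollary~\ref{coding}.$\qed$\\

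\end{document}
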